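\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\av}{av}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A uniform confinement estimate for the elastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

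\begin{document}

\begin{abstract}
Mantegazza and Pozzetta proved that the elastic flow of a closed curve in $\R^n$ converges, and asked how large the region it sweeps can be. We show that the flow stays in a ball of radius $CE_0^{3/2}$, where $E_0$ is the initial energy and $C$ is an absolute constant, independent of the dimension. This follows from an estimate of the motion during a unit loss of energy, whose exponent is optimal for $n\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ga:\SSS^1\to\R^n$, $n\ge2$, be a regular closed curve with arclength measure $ds$, unit tangent $\tau$ and curvature vector $k$. Its elastic energy is
\[
\sE(\ga)=\int_{\SSS^1}\Bigl(1+\frac12|k|^2\Bigr)\,ds .
\]
If $\na$ denotes the normal part of the arclength derivative, the $L^2(ds)$--gradient flow of $\sE$ is
\begin{equation}\label{eq:flow}
\partial_t\ga=V:=-\na^2k-|k|^2k/2+k,\qquad \ga(0,\cdot)=\ga_0 .
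\end{equation}
Polden~\cite{Po} and Dziuk, Kuwert and Sch\"atzle~\cite{DKS} showed that every smooth regular $\ga_0$ generates a unique smooth solution $\ga_t=\ga(t,\cdot)$, defined for all $t\ge0$, which sub--converges up to translations. The method of Simon~\cite{Si} then led to the following result (see also~\cite{Pz,MPP}).

\begin{thm}[Mantegazza--Pozzetta~\cite{MP}]\label{thm:MP}
Up to reparametrization, every smooth solution of~\eqref{eq:flow} converges smoothly to a critical point $\ga_\infty$ of $\sE$. In particular, it remains in a compact set $K\subseteq\R^n$.
\end{thm}

The proof uses a \L ojasiewicz--Simon inequality with unknown constants, from an unknown time on, so it says nothing about the size of $K$. To estimate this size in terms of $\ga_0$ is posed as an open problem in~\cite{MP}. We give a bound which involves only the energy.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $n\ge2$ and every smooth solution of~\eqref{eq:flow} in $\R^n$, all the curves $\ga_t$ and their limit $\ga_\infty$ lie in the ball of radius
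\[
C\,\sE(\ga_0)^{3/2}
\]
centered at any point of $\ga_0$.
\end{thm}

This is a consequence of a finer statement. Let $\mu_t$ be the probability measure on $\R^n$ which is the image under $\ga_t$ of $\sE(\ga_t)^{-1}(1+|k|^2/2)\,ds$.

\begin{thm}\label{thm:local}
There is an absolute constant $C$ such that, for every smooth solution of~\eqref{eq:flow}, all $t_1<t_2$ and every smooth $\Psi:\R^n\to\R$ with $|D\Psi|\le1$ and $|D^2\Psi|\le1$,
\begin{equation}\label{eq:local}
\Bigl|\int\Psi\,d\mu_{t_2}-\int\Psi\,d\mu_{t_1}\Bigr|\le C\,\sE(\ga_{t_1})^{1/2}\bigl(1+\sE(\ga_{t_1})-\sE(\ga_{t_2})\bigr).
\end{equation}
If $n\ge4$, the exponent $1/2$ cannot be lowered.
\end{thm}

\begin{remark}
A large circle shrinks to the concentric circle of radius $1/\sqrt2$, so the exponent in Theorem~\ref{thm:main} cannot be smaller than $1$. We do not determine its optimal value in $[1,3/2]$; see Remark~\ref{rem:open}. By scaling, the flow of $\sE_\la=\int(\la+|k|^2/2)\,ds$, $\la>0$, stays in a ball of radius $C\la^{-5/4}\sE_\la(\ga_0)^{3/2}$.
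\end{remark}

\begin{remark}
We know of no published bound on $K$ for general initial curves. The closest result is due to Novaga~\cite{No}, who controls the centroid of the free and of the length--preserving planar flows when the normalized bending energy is close to that of a circle. Related questions for the free flow are raised in~\cite{MW}, and migrating flows of open curves are constructed in~\cite{KM,Mi}.
\end{remark}

\begin{remark}
The proof distinguishes two regimes, according to the size of the internal force of the curve. For small force we prove a \L ojasiewicz--Simon inequality with explicit dependence on the energy, and we show that only boundedly many critical levels are visited during a unit loss of energy. For large force we use instead that the total force and torque vanish, an idea familiar from self--propulsion at low Reynolds number~\cite{SW}. Both parts rely on the classical description of elasticae by the spherical pendulum and by screw motions, for which we refer to Langer and Singer~\cite{LS}.
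\end{remark}

\section{The force and the elasticae}

A prime denotes $\partial_s$, a dot denotes $\partial_t$, and a bar over a function denotes its mean with respect to $ds$. We write $A\ls B$ or $A=O(B)$ if $|A|\le CB$ with $C$ independent of the flow and of $n$, and $A\asymp B$ if $A\ls B\ls A$. Constants obtained by compactness do not depend on $n$, because the objects involved are $O(n)$--equivariant functions of a bounded number of vectors. We may assume $n\ge3$. Bivectors act on vectors by $(a\wedge b)u=\scal{a,u}b-\scal{b,u}a$.

Until Section~\ref{sec:proof}, \emph{all times belong to a fixed interval $[t_1,t_2]$ on which $E(t)=\sE(\ga_t)$ decreases by at most one}. We set
\[
\La=E(t_1),\qquad \ep=\|V\|_{L^2(ds)},\qquad \eta=\La^{1/2}\ep .
\]
Then $\dot E=-\ep^2$ and $\int|V|\,ds\le\eta$. By Fenchel's theorem $E\ge\sqrt2\int|k|\,ds\ge2\sqrt2\pi$, hence $E\asymp\La$.

The \emph{force} is $F=(1-|k|^2/2)\tau-\na k$. We put
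\[
y=\scal{F,\tau}=1-|k|^2/2,\qquad B=\tau\wedge k,\qquad Q=B\wedge F,\qquad\hat\ga=\ga+k/2 .
\]
Direct differentiation gives
\begin{gather}
\ga'=\tau,\qquad\tau'=k,\qquad k'=(3y-2)\tau-F,\qquad F'=V,\label{eq:ode}\\
B'=F\wedge\tau,\qquad Q'=B\wedge V,\qquad 2\hat\ga'=3y\tau-F.\label{eq:ids}
\end{gather}
In particular, $F$ oscillates by at most $\eta$ along the curve. The energy measure $d\si=(2-y)\,ds\ge ds$ evolves by
\begin{equation}\label{eq:flux}
\partial_t\,d\si=(\Phi'-|V|^2)\,ds,\qquad\Phi=\scal{k,V'}+\scal{F,V},
\end{equation}
and, since $\scal{k',V}=-\scal{F,V}$, for every function $h$ along the curve
\begin{equation}\label{eq:parts}
\int h\Phi\,ds=\int\bigl(2h\scal{F,V}-h'\scal{k,V}\bigr)\,ds .
\end{equation}

\begin{lemma}\label{lem:speed}
We have $|F|\le6+4\eta$. Moreover, for $\Psi$ as in Theorem~\ref{thm:local},
\[
\Bigl|\frac{d}{dt}\int\Psi\,d\mu_t\Bigr|\ls\ep^2+\La^{-1/2}\ep .
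\]
\end{lemma}
\begin{proof}
As $\bar\tau=0$, we have $|\bar y|\le\eta$. As $|y|\le2-y$, the mean of $|y|$ is at most $2+\eta$. Integrating the last identity in~\eqref{eq:ids} gives $|\bar F|\le6+3\eta$, and the first claim follows. By~\eqref{eq:flux},
\[
E\frac{d}{dt}\int\Psi\,d\mu_t=\int\scal{D\Psi,V}\,d\si-\int\scal{D\Psi,\tau}\Phi\,ds-\int\Bigl(\Psi(\ga)-\int\Psi\,d\mu_t\Bigr)|V|^2ds .
\]
By~\eqref{eq:parts} and $|k|^2\le2+2|F|$, the first two terms are $O(\eta+\eta^2)$. The last one is $O(\La\ep^2)$, because the length is at most $\La$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Suppose that $|F|\le11$ and $\ep\le1$ on a time interval $[t',t]$ with $t-t'\le2$. Then $\ep(t)\ls\ep(t')$. If $t-t'\ge1$, also $\|V(t)\|_{H^4(ds)}\ls\ep(t')$.
\end{lemma}
\begin{proof}
The fields $k$ and $\na k$ are bounded, the length is bounded from below, and $\na^2k=yk-V$. The commutation formulas of~\cite{DKS} therefore express $\na_t\na^mV+\na^{m+4}V$ as a sum of products $\na^{i_1}V*\dots*\na^{i_r}V$ with bounded coefficients. In each of them either $r=1$ and $i_1\le m+2$, or $r\ge2$ and $\sum i_l+3r\le m+7$. By the Gagliardo--Nirenberg inequality, the integral of such a product against $\na^mV$ is $O(\|V\|_{H^{m+2}}^p\ep^{r+1-p})$, with
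\[
p=\frac{\sum i_l+m+(r-1)/2}{m+2}<2 .
\]
Hence $\frac{d}{dt}\|\na^mV\|_{L^2}^2+\|\na^{m+2}V\|_{L^2}^2\le C_m\ep^2$. The case $m=0$ gives the first claim. The second follows by combining the cases $m=0,2,4$ with the usual weights, powers of $t-t'$.
\end{proof}

We call \emph{jet} a quadruple $(\ga,\tau,k,F)$ with $|\tau|=1$, $k\perp\tau$ and $\scal{F,\tau}=1-|k|^2/2$. Through each jet passes a unique \emph{elastica}, that is, a solution of~\eqref{eq:ode} with $V=0$. The quantities attached below to an elastica will also be regarded as functions of the jet, hence as functions along any curve.

Consider an elastica with $F=fe$, where $f>0$ and $|e|=1$. The projection $B^\perp$ of $B$ onto $\bigwedge^2e^\perp$ is constant. Setting $J=|B^\perp|=|Q|/f$ and $z=\scal{\tau,e}$, we have
\begin{equation}\label{eq:pend}
z'^2=\mathcal P(z):=2(1-fz)(1-z^2)-J^2,\qquad z''=(3fz-2)z-f .
\end{equation}
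The vector $r=(zk-z'\tau)/f$ is orthogonal to $e$ and satisfies $r'=\tau-ze$ and $f^2|r|^2=|k|^2-J^2$. Thus $\ga-r$ moves on a line parallel to $e$, the \emph{axis}.

Suppose that $z$ oscillates between two simple roots of $\mathcal P$, with period $\varpi$. Let
\[
D=\int_0^\varpi z\,ds,\qquad\Sigma=\int_0^\varpi d\si=2\varpi-fD,\qquad\vt=\int_0^\varpi\frac{J\,ds}{1-z^2}-2\pi,
\]
where $\vt$ is extended to $J=0$ by continuity. Then $\ga(s+\varpi)=S\ga(s)$, where $S$ is the screw motion about the axis with translation $De$ and with rotation $R$ by the angle $\vt$ in the plane of $B^\perp$. The theorem of Puiseux and Halphen on the spherical pendulum (see~\cite{Ge,We}) states that
\begin{equation}\label{eq:PH}
-\pi<\vt<0\qquad\text{if }J>0 .
\end{equation}

A \emph{vertex} is a minimum point of $z$. Assume that $s=0$ is a vertex and that $z(0)<0$. There $\tau=ze+v$ and $k=-\kappa w$, where $\kappa>0$, $|w|=1$, and $e,w,v$ are mutually orthogonal. Let $x$ be the projection of $\ga(0)$ onto the axis. The elastica is determined by its \emph{vertex data} $Z=(x,e,w,v,f)$, and has the form
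\[
\Gamma_Z(s)=x+a_1(s)e+a_2(s)w+a_3(s)v .
\]
The $a_l$ are smooth functions of $(s,f,|v|^2)$, with $a_2$ even and $a_1,a_3$ odd in $s$. This follows from~\eqref{eq:pend} and from the linear equation $u''=(3fz-2)u$ satisfied by $u=\tau-ze$. Moreover, $B^\perp=\kappa\,w\wedge v$ and $a_2(0)=-\kappa z(0)/f$, and the next vertex has data $SZ=(x+De,e,Rw,Rv,f)$.

\begin{lemma}\label{lem:small}
For small $f$, the quantities $\varpi$, $D/f$ and $\vt/(Jf^2)$ are analytic functions of $(f^2,J^2)$, up to $f=0$. With $\varpi_0=\sqrt2\pi$,
\[
\varpi=\varpi_0+O(f^2),\qquad\frac Df=\frac{\varpi_0}8(2-3J^2)+O(f^2),\qquad\frac{\vt}{Jf^2}=-\frac{3\varpi_0}8+O(f^2).
\]
Thus $S$ and $\Sigma$ are defined for all jets with small $F$, and for every $p\in\R^n$
\begin{equation}\label{eq:lip}
|Sp-p|\ls f+f^2|p-\ga|,\qquad|\partial_F(Sp)|\ls1+f|p-\ga|,\qquad|\partial_F\Sigma|\ls f .
\end{equation}
\end{lemma}
\begin{proof}
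Exactly two roots of $\mathcal P$ lie in the complex disc $|z|<2$. So $\varpi$, $D$ and $\vt$ are the integrals of $1$, $z$ and $J/(1-z^2)$ against $dz/\sqrt{\mathcal P}$ over the circle $|z|=2$. For $\vt$, the residues at $\pm1$ account for the term $2\pi$, as one sees at $f=0$. Analyticity follows, and the parity in $f$ comes from the symmetry $(f,z)\mapsto(-f,-z)$. With $\mathcal P_0=2-J^2-2z^2$, the leading coefficients of $D/f$ and $\vt/(Jf^2)$ are
\[
\oint z^2(1-z^2)\mathcal P_0^{-3/2}dz\qquad\text{and}\qquad\frac32\oint z^2(1-z^2)\mathcal P_0^{-5/2}dz,
\]
which are computed by expanding at infinity. Finally, $R=\exp((\vt/J)B^\perp)$ and $Sp=\ga+De+(R-\mathrm{Id})r+R(p-\ga)$. Here $D/f$, $(R-\mathrm{Id})/f^2$, $(\Sigma-2\varpi_0)/f^2$ and $fr$ are smooth functions of $(\tau,k,e,f)$, up to $f=0$. This gives~\eqref{eq:lip}.
\end{proof}

\section{A uniform \L ojasiewicz--Simon inequality for small force}

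In this section $f_0$ is a small absolute constant and $c_1$ is a still smaller one. The implicit constants depend on neither.

By Lemma~\ref{lem:small}, the map $(f^2,J)\mapsto(D/f,\vt)$ is a diffeomorphism near $(0,\sqrt{2/3})$. Hence each small $\vt<0$ corresponds to exactly one nearby pair $(f,J)$ with $D=0$. We call $\Sigma_*(\vt)$ the associated value of $\Sigma$. The numbers $E_{N,j}=N\Sigma_*(-2\pi j/N)$ are energies of closed elasticae.

\begin{prop}\label{prop:loja}
Assume that $|\bar F|\le2f_0$ and $\ep\le c_1/\La$. Then one of the following holds.
\begin{itemize}
\item[(i)] $|E-2\sqrt2\pi m|\ls\La^2\ep^2$ for some integer $m$.
\item[(ii)] $|E-E_{N,j}|\ls\La^2\ep^2$ for some positive integers $N,j$. Moreover, along the curve,
\begin{equation}\label{eq:j}
f^2\asymp\frac j\La,\quad|D|\ls c_1f,\quad\frac{|\vt|}\Sigma=\frac{2\pi j}\La\bigl(1+O(c_1+\La^{-1})\bigr),\quad\int\frac{|\vt|}\Sigma\,d\si=2\pi j+O(1).
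\end{equation}
\end{itemize}
Furthermore, $\partial_NE_{N,j}\ge1$.
\end{prop}
\begin{proof}
Note that $\La^2\ep^2=\La\eta^2\le c_1^2$ and $M:=\max|F|\le3f_0$. Let $P$ be the orthogonal projection onto the span of $\tau$ and $k$. We have $|k|^2=2+O(M)$ and $(\tau\otimes k)'=k\otimes k-2\tau\otimes\tau+O(M)$, so the mean of $\tau\otimes\tau$ is $\bar P/2+O(M)$. Integrating $\hat\ga'$, we get
\begin{equation}\label{eq:close}
\bar F=\tfrac32\bar P\bar F+O(\eta+M^2).
\end{equation}
Let $c_0$ be a small absolute constant, with $c_1\ll c_0$.

\smallskip
\emph{Case 1: $M\le c_0\La^{-1/2}$.} The bivector $\tilde B=B+F\wedge k/2$ satisfies $\tilde B'=F\wedge\hat\ga'+V\wedge k/2$. So the loop $\tilde B$ has length $O(\La M^2+\eta)$, which is small. Hence $\bar P$ is close to a projection, and~\eqref{eq:close} gives $M\ls\eta$.

Choose an oriented orthonormal frame of the plane of $B$ as a smooth function of $B$ near $B(0)$. Then
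\[
\int|k|\,ds=2\pi m+\oint_B\alpha,
\]
where $\alpha$ is the connection form of the frame, which we extend smoothly to all nearby bivectors. The loop $B$ has length $O(\La\eta)$ and $|B-\tilde B|\ls\eta$. By Stokes' theorem,
\[
\oint_B\alpha=\oint_{\tilde B}\alpha+O(\La\eta^2)=O\bigl((\La\eta^2+\eta)^2+\La\eta^2\bigr)=O(\La\eta^2).
\]
Since $E-\sqrt2\int|k|\,ds=\int(1-\sqrt{1-y})^2ds=O(\La\eta^2)$, we obtain (i).

\smallskip
\emph{Case 2: $M>c_0\La^{-1/2}$.} Now $f\asymp M$, $f^{-2}\ls\La$ and $\eta\ls c_1f$. By~\eqref{eq:ids}, the total variations of $f$ and $J$ along the curve are $O(\eta)$ and $O(\eta/f)$. Those of $D$ and $\vt$ are then $O(\eta)$ and $O(f\eta)$. As $\scal{Pe,e}=1-J^2/|k|^2$, equation~\eqref{eq:close} gives $J^2=2/3+O(f+\eta/f)$.

We introduce action--angle coordinates. Write a jet as that of $\Gamma_Z$ at the parameter $\psi\varpi$, and let $\mathbf n=v/|v|$. Put $\tilde x=x+\psi De$, and let $(\tilde w,\tilde{\mathbf n})$ be the pair $(w,\mathbf n)$ rotated by the angle $\psi\vt$. Then $\tilde x,\tilde w,\tilde{\mathbf n}$ and $\psi\in\R/\mathbb Z$ do not depend on the choice of the vertex.

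Consider the form $\Theta=\scal{k,d\tau}+\scal{F,d\ga}$, which equals $d\si$ along any curve. On vertices, $\Theta=\scal{F,dx}+J\scal{\mathbf n,dw}$, because $fa_2(0)=-\kappa z(0)$. For a variation $\delta$ through elasticae, $\partial_s\Theta(\delta)=\scal{k,\delta k}=\delta(2-y)$. Therefore, at the parameter $\psi\varpi$, we must add the differential of $\int_0^{\psi\varpi}d\si=\psi\Sigma+\Pi$, where $\Pi(\psi,f,J)$ is periodic in $\psi$. This gives
\[
\Theta=\scal{F,d\tilde x}+J\scal{\tilde{\mathbf n},d\tilde w}+I\,d\psi+d\Pi+\psi\,(d\Sigma-f\,dD-J\,d\vt),\qquad I:=\Sigma-fD-J\vt .
\]
By periodicity in $\psi$ the last term vanishes. So $dI=-D\,df-\vt\,dJ$ and $d\Sigma_*/d\vt=J$. In particular, $\partial_NE_{N,j}=\Sigma_*-J\vt\ge1$.

The quantities $\psi,\tilde w,\tilde{\mathbf n}$ and $f(\tilde x-\ga)$ are smooth in $(\tau,k,e,f)$, up to $f=0$. Along our curve we thus have
\begin{equation}\label{eq:angles}
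\psi'=\frac1\varpi+O\Bigl(\frac{|V|}f\Bigr),\qquad\scal{\tilde{\mathbf n},\tilde w'}=\frac\vt\varpi+O\Bigl(\frac{|V|}f\Bigr),\qquad\tilde x'=\frac D\varpi e+O\Bigl(\frac{|V|}{f^2}\Bigr).
\end{equation}
The loop of planes $\tilde w\wedge\tilde{\mathbf n}$ has length $O(\eta/f)$, hence holonomy $O(\eta^2/f^2)$. So there are integers $N\asymp\La$ and $j$ with
\[
\oint d\psi=N,\qquad\oint\scal{\tilde{\mathbf n},d\tilde w}=-2\pi j+O(\eta^2/f^2).
\]
Integrating~\eqref{eq:angles}, and using $\oint d\tilde x=0$ and $f^{-2}\ls\La$, we find that at every point
\[
D=O(\eta),\qquad\vt=-2\pi j/N+O(f\eta).
\]
In particular $j\asymp\La f^2$. Mark with a star the values at the pair $(f_*,J_*)$ where $D=0$ and $\vt=-2\pi j/N$. By Lemma~\ref{lem:small}, $|J-J_*|\ls\eta/f$, and then $|f-f_*|\ls\eta$. Since $I_{ff}=O(1)$, $I_{fJ}=O(f)$ and $I_{JJ}=O(f^2)$, it follows that
\[
I-I_*+\vt(J-J_*)=O(\eta^2).
\]
Also, $\oint\scal{F,d\tilde x}=\oint\scal{F-\bar F,d\tilde x}=O(\La\eta^2)$. Using~\eqref{eq:angles} once more,
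\[
E=\oint\Theta=NI_*-2\pi jJ_*+\int\frac{I-I_*+\vt(J-J_*)}\varpi\,ds+O(\La\eta^2)=E_{N,j}+O(\La\eta^2).
\]
The first three claims in~\eqref{eq:j} are now immediate. The last one follows from $d\si=\Sigma\,d\psi+d\Pi+O(|V|/f)\,ds$, integrating by parts the term with $d\Pi$.
\end{proof}

An energy interval of length one may contain about $\La$ of the levels $E_{N,j}$. The next lemma shows that the flow can only slow down near a bounded number of them.

\begin{lemma}\label{lem:count}
Among all the times in $[t_1,t_2]$ at which Proposition~\ref{prop:loja}(ii) applies, the integer $j$ takes $O(1)$ values.
\end{lemma}
\begin{proof}
Let $j\ge j'$ occur at the times $t,t'$. We prove that $j\le j'+O(1)$, and we may assume that $j$ is large. Put $\la^2=2\pi j/\La$, so that $\la\ls f_0$. We construct a functional which counts the turns of a smoothed curve and is Lipschitz with respect to the energy.

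Parametrize the periodic extension of each curve by a primitive $\si$ of $d\si$. By~\eqref{eq:flux}, we can normalize it so that $\dot\si=\Phi-\cD$, where $\cD$ is the primitive of $|V|^2ds$ vanishing at a fixed point of the parameter line. Fix an even Schwartz function $\varphi$ whose Fourier transform $\hat\varphi$ equals $1$ on $[-8,8]$ and vanishes outside $[-9,9]$. Define
\[
U(\xi)=\la^3\int_\R\varphi(\xi-\la^2\si)\,\ga\,d\si,\qquad\fv(\xi)^2=\la^{-4}\int_\R\scal{\si}^{-2}|V|^2ds,\qquad\scal\si:=1+|\xi-\la^2\si| .
\]
Both functions have period $\la^2E\asymp j$. The values of $\fv$ on any unit interval are comparable, and
\begin{equation}\label{eq:v}
\int_0^{\la^2E}\fv^2d\xi\ls\la^{-4}\ep^2,\qquad\sup\fv\ls\la^{-2}\ep .
\end{equation}
Given $\xi$, a subscript $0$ refers to the jet at $\si_0=\xi/\la^2$. Let $\mathfrak m(\si)$ be the integral of $|V|\,ds$ over the interval between $\si_0$ and $\si$, enlarged by $20$ on both sides. Then
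\[
|F-F_0|\le\mathfrak m\ls\la\fv\scal\si^{3/2}.
\]

\smallskip
\emph{Step 1. If $|F_0|\le K\la$, with $K$ an absolute constant, then the derivatives of $U$ at $\xi$ up to order six differ by $O(\fv)$ from those of a helix $H$ with}
\begin{equation}\label{eq:helix}
\text{frequency }\omega_0=\frac{|\vt_0|}{\la^2\Sigma_0},\qquad\text{axial speed }\frac{|D_0|}{\la\Sigma_0},\qquad\text{radius }\hat\varphi(\omega_0)\la\bigl(|r_0|+O(1)\bigr).
\end{equation}
(If $\vt_0=0$, then $H$ is affine.) We claim that
\begin{equation}\label{eq:sym}
|\ga(\si+\Sigma_0)-S_0\ga(\si)|\ls\mathfrak m(\si)\scal\si .
\end{equation}
By the formula for $\hat\ga'$, the arc between $\si_0$ and $\si$ has diameter $O(1+\mathfrak m+(\la+\mathfrak m)|\si-\si_0|)$.

If $\mathfrak m\le\la$, comparison with the elastica through the jet at $\si$ gives $|\ga(\si+\Sigma)-S\ga(\si)|\ls\mathfrak m$, with $S$ and $\Sigma$ evaluated at $\si$. As $S$ and $\Sigma$ are constant along elasticae, \eqref{eq:lip} gives $|\Sigma-\Sigma_0|\ls\mathfrak m$ and $|S\ga(\si)-S_0\ga(\si)|\ls\mathfrak m\scal\si$.

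If $\mathfrak m>\la$, then $|S_0\ga(\si)-\ga(\si)|\ls\mathfrak m\scal\si$ by~\eqref{eq:lip}. Moreover $|\ga(\si+\Sigma_0)-\ga(\si)|\ls\mathfrak m$. This is trivial for $\mathfrak m\ge1$, and otherwise it follows from $\tau''=-2\tau+O(\mathfrak m)$, $d\si=(2+O(\mathfrak m))ds$ and $\Sigma_0=2\varpi_0+O(\la^2)$. The claim is proved.

Let $\tilde\ga$ coincide with $\ga$ on $[\si_0,\si_0+\Sigma_0)$ and satisfy $\tilde\ga(\si+\Sigma_0)=S_0\tilde\ga(\si)$. Iterating~\eqref{eq:sym}, we get $|\ga-\tilde\ga|\ls\la^{-1}\fv\scal\si^{7/2}$. So replacing $\ga$ by $\tilde\ga$ changes the derivatives of $U$ at $\xi$ by $O(\fv)$. Now $\tilde\ga(\si)=S_0^{(\si-\si_0)/\Sigma_0}p(\si)$, where $p$ is $\Sigma_0$--periodic and $|p-\ga(\si_0)|\ls1$. The nonconstant Fourier modes of $p$ produce frequencies bounded away from zero, which the convolution annihilates. The mean of $p$ produces the helix~\eqref{eq:helix}.

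\smallskip
\emph{Step 2. The functional.} In the rest of this proof, primes on $U$ denote derivatives in $\xi$. Set $\omega=|U'''|/|U''|$ and $d=U'+U'''/\omega^2$. On a helix, these are the frequency and the axial velocity.

Suppose that the helix~\eqref{eq:helix} has $\omega_0\in[1/8,8]$ and axial speed at most $2d_0$, where $d_0$ is a small absolute constant. By Lemma~\ref{lem:small}, we obtain successively $|F_0|\gtrsim\la$, $J_0^2\in[1/2,1]$ and $|F_0|\asymp\la$. So the radius lies between two positive absolute constants, which do not depend on $K$.

Let $\chi_1(|U''|,|U''\wedge U'''|)$ be a smooth cutoff, compactly supported in $(0,\infty)^2$ and equal to $1$ near the values taken on all these helices. Let $\chi$ be a radial cutoff supported in $\{|d|\le d_0\}$ and equal to $1$ on $\{|d|\le d_0/2\}$. Let $h\in C_c^\infty(1/6,6)$ satisfy $0\le h(\omega)\le\omega$, with $h(\omega)=\omega$ on $[1/2,2]$. We define
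\[
g(U',U'',U''')=h(\omega)\chi(d)\chi_1,\qquad G=\int_0^{\la^2E}g\,d\xi .
\]
The function $g$ is smooth and compactly supported.

\smallskip
\emph{Step 3. On the support of $g$ we have $|F_0|\ls\la+\fv$. If $\fv$ is small, then $|F_0|\le K\la$.} On this support, $|F_0|\ls|F_0\wedge U''|+|F_0\wedge U'''|$. For $i=2,3$,
\[
F_0\wedge U^{(i)}=\la\int\varphi^{(i-1)}(\xi-\la^2\si)\bigl(B'-(F-F_0)\wedge\tau\bigr)\,ds .
\]
After an integration by parts, the first term is $O(\la(1+|F_0|+\la\fv)^{1/2})$. The second is $O(\fv)$, and the first claim follows. If $\fv\le1$, write $\tau=\hat\ga'-k'/2$ in the second term and integrate $k'$ by parts. That term becomes $O(\fv|F_0|+\la)$, which gives the second claim. We fix $K$ accordingly, and so large that $|F|\le K\la$ at the times $t$ and $t'$, see~\eqref{eq:j}. Then we take $f_0$ small.

\smallskip
\emph{Step 4. Where $\fv$ is small, the Euler--Lagrange expression of $g$ at $U$ is $O(\fv)$.} Outside the support of $g$ it vanishes. On the support, by Steps 1--3, $U$ is $O(\fv)$--close to a helix $H$ near which $\chi_1=1$. So it suffices to show that the Euler--Lagrange expression of $h(\omega)\chi(d)$ vanishes on $H$. This vector field is invariant under the symmetries of $H$: the screw motions, the half--turns about radial lines, and the reflections fixing the span of $H$. Hence it is a constant multiple of the radial unit vector. Changing the radius of $H$ affects neither $\omega$ nor $d$. Testing with this variation, cut off at the ends of a long interval, we see that the multiple is zero.

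\smallskip
\emph{Step 5. At all times, $|\dot G|\ls\ep^2$.} At fixed $\si$ the velocity of the curve is $V-(\Phi-\cD)\partial_\si\ga$. Since $|\cD-\cD_0|\ls\la^4\fv^2\scal\si^2$, for $i\le3$ we have
\[
\dot U^{(i)}=W^{(i)}+\la^2\cD_0U^{(i+1)}+O(\la^5\fv^2),\qquad W:=\la^3\int\varphi(\xi-\la^2\si)\,(V\,d\si-\Phi\tau\,ds).
\]
The second term contributes $\la^2\int\cD_0\,\partial_\xi g\,d\xi=O(\ep^2)$ to $\dot G$, as $\cD$ increases by $\ep^2$ over a period. The third term and the change of the period also contribute $O(\ep^2)$.

By~\eqref{eq:parts}, with $\varphi$ and its derivatives evaluated at $\xi-\la^2\si$,
\[
|W^{(i)}|\ls\la^3\int|\varphi^{(i)}|(1+|F|)|V|\,ds+\la^5\int|\varphi^{(i+1)}||k||V|\,d\si\ls\la^4\fv\,(1+|F_0|+\la\fv),
\]
where we used the Cauchy--Schwarz inequality. By Step 3, this is $O(\la^4\fv(1+\fv))$ on the support of $g$.

Split $W$ by a partition of unity at unit scale in $\xi$. On the pieces where $\fv$ is small, integrate by parts and use Step 4. On the others $\fv\gtrsim1$, and we use only that the derivatives of $g$ are bounded. In both cases the integrand is $O(\la^4\fv^2)$, and~\eqref{eq:v} concludes the step.

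\smallskip
\emph{Step 6.} At the times $t$ and $t'$ we have $\fv\ls1/j$ by~\eqref{eq:v}, and Step 1 applies at every $\xi$. By~\eqref{eq:j} the axial speed is $O(c_1)$, so $g=h(\omega_0)+O(1/j)$. At time $t$ we have $\omega_0\in[1/2,2]$ everywhere, while $h(\omega_0)\le\omega_0$ at time $t'$. The last formula in~\eqref{eq:j} gives
\[
G(t)=2\pi j+O(1),\qquad G(t')\le2\pi j'+O(1).
\]
Since $|G(t)-G(t')|\ls1$ by Step 5, we conclude that $j\le j'+O(1)$.
\end{proof}

From now on $f_0$ and $c_1$ are fixed, and constants may depend on them.

\begin{cor}\label{cor:length}
We have $\displaystyle\int_{\{t\,:\,|\bar F|\le2f_0\}}\ep\,dt\ls\La$.
\end{cor}
\begin{proof}
The times with $\ep\ge c_1/\La$ contribute $O(\La)$, because $\int\ep^2dt\le1$. By Proposition~\ref{prop:loja} and Lemma~\ref{lem:count}, there is a set $\mathcal C$ of $O(1)$ numbers such that $\operatorname{dist}(E,\mathcal C)\ls\La^2\ep^2$ at the remaining times. Hence these contribute at most
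\[
C\La\int\frac{\ep^2\,dt}{\operatorname{dist}(E,\mathcal C)^{1/2}}\le C\La\int_{\La-1}^\La\frac{dE}{\operatorname{dist}(E,\mathcal C)^{1/2}}\ls\La.\qedhere
\]
\end{proof}

\section{The balance of forces and torques for large force}

Let $\mathcal Z$ be the set of pairs $(f,J)$, with $f_0\le f\le11$, for which $z$ oscillates between two simple roots of $\mathcal P$ and $D=0$.

\begin{lemma}\label{lem:Z}
The set $\mathcal Z$ is compact. On it $\cos\vt<1$, and $z<0$ at the vertices. If $|\bar F|\ge f_0$ and $\eta$ is small enough, then $(f,J)$ is as close as we wish to a point of $\mathcal Z$ along the whole curve.
\end{lemma}
\begin{proof}
Take a sequence of closed curves with $|\bar F|\ge f_0$ and $\eta\to0$. Along a subsequence, $(f,J)$ converges uniformly to a constant. The distributions of $(z,\scal{k,e})$ with respect to normalized arclength converge to an invariant probability measure for~\eqref{eq:pend}. Since $|\bar y|\le\eta$, the mean of $z$ for this measure is zero. If the limit level were not a regular oscillation, the measure would be concentrated at its unique equilibrium, which would then be $z=0$. This is impossible, as $z''=-f$ there. So the limit belongs to $\mathcal Z$. The same argument shows that $\mathcal Z$ is closed.

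Clearly $D=0$ forces $z<0$ at the vertices. If $J>0$, then $\cos\vt<1$ by~\eqref{eq:PH}. If $J=0$, then $f>1$, since $D>0$ for $f<1$. In that case $\tau$ swings in a plane through $-e$, and $Rw=-w$.
\end{proof}

We choose small absolute constants $\eta_0$, $c_3$ and $c_2$, in this order. We call a triple of times $T_0,T_1,T_2$ \emph{slow, with loss $\delta$}, if $T_0+2\le T_1\le T_2$ and
\[
\int_{T_0}^{T_2}\ep\,dt\le5c_3\La^{1/2},\qquad E(T_0)-E(T_2)\le\delta\le c_2\La^{-1/2},\qquad\eta(T_l)\le\delta/c_3\quad(l=0,1,2).
\]
We also set $\nu=\La^{-1/2}\|V\|_{H^4(ds)}$.

\begin{lemma}\label{lem:slow}
For a slow triple, on $[T_0+2,T_2]$ we have
\[
|F|\le11,\qquad\|V\|_{H^4}\ls\delta^{1/2},\qquad\int\nu\,dt\ls c_3,\qquad\int\eta\nu\,dt\ls\delta,
\]
and $\bar F$ oscillates by at most $f_0$. On every subinterval where $\eta\ge\eta_0$, the integral $\int\|V\|_{H^4}dt$ is as small as we wish, provided $c_2$ is small.
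\end{lemma}
\begin{proof}
We argue as long as $|F|\le11$ and $\ep\le1$. Lemma~\ref{lem:smooth} gives $\eta\ls\delta/c_3\ll\eta_0$ on $[T_0,T_0+2]$. Afterwards it gives
\[
\|V(t)\|_{H^4}\ls\int_{t-2}^{t-1}\ep\le\delta^{1/2},
\]
which implies the two integral bounds. If $\eta\ge\eta_0$ on $[t',t]$, then
\[
\int_{t'}^t\|V\|_{H^4}\ls\int_{t'-2}^t\ep\ls\delta^{1/2}+\La^{1/2}\delta/\eta_0,
\]
and this is small with $c_2$. The jet at a fixed point of $\SSS^1$ moves with speed $O(|V|+\dots+|V'''|)=O(\|V\|_{H^4})$. As $|F|\le10$ whenever $\eta\le\eta_0$, the bounds $|F|\le11$ and $\ep\le1$ are never attained, so the argument applies up to $T_2$. Finally, the length is comparable to $\La$, so $|\partial_t\bar F|\ls\nu$. The claim on $\bar F$ follows for small $c_3$.
\end{proof}

Let $q(t)$ be the barycenter of $\mu_t$.

\begin{prop}\label{prop:large}
Consider a slow triple with $|\bar F|\ge f_0$ on $[T_1,T_2]$. On this interval there is a point $\bar x(t)$, determined by the curve $\ga_t$ alone, such that
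\[
|\bar x(T_2)-\bar x(T_1)|\ls\La^{1/2}\delta .
\]
At the times $T_1$ and $T_2$ we have $|\bar x-q|\ls1$, and the curve has diameter $O(\La^{1/2})$.
\end{prop}
\begin{proof}
\emph{Step 1. Decomposition into cells.} By Lemmas~\ref{lem:Z} and~\ref{lem:slow}, $(f,J)$ stays close to $\mathcal Z$ and $V$ is uniformly small. Since $y'=\scal{F,k}$ and $y''=(3y-2)y-f^2+\scal{V,k}$, the local minima $s_1,\dots,s_N$ of $y$ are nondegenerate and move smoothly, and $N\asymp\La$. The jet at $s_i$ is a vertex of the elastica through it. We call $Z_i=(x_i,e_i,w_i,v_i,f_i)$ its data.

We write $\av$ for the average over $i$ and $\|\cdot\|$ for the quadratic mean over $i$. On the ten cells on either side of $s_i$, let $\eta_i$ be the integral of $|V|$ and let $\nu_i$ be the maximum of $|V|+\dots+|V'''|$. Then $|\dot Z_i|\ls\nu_i$ and $\|\nu_i\|\ls\nu$. Define
\[
\bar x=\av x_i,\qquad e=\bar F/|\bar F|,\qquad x_i=\bar x+\zeta_ie+p_i\quad\text{with }p_i\perp e .
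\]
Let $\rho$ be the value of $(1+\|x_i-\bar x\|^2)^{1/2}$ at time $T_1$. As $\int\nu\,dt\ls1$, this quantity stays comparable to $\rho$.

Consider first a time with $\eta\le\eta_0$. By~\eqref{eq:ode},
\[
Z_{i+1}=SZ_i+O(\eta_i),\qquad s_{i+1}-s_i=\varpi_i+O(\eta_i).
\]
Since $F$ and $Q$ oscillate by $O(\eta)$, so do $e_i$, $f_i$, $|v_i|^2$, $w_i\wedge v_i$ and $D_i$. Summing $x_{i+1}-x_i=D_ie_i+O(\eta_i)$ over $i$, we get $D_i=O(\eta)$. Hence $|x_{i+1}-x_i|\ls\eta$.

At $T_1$ and $T_2$ we have $\eta\ls\La^{-1/2}$, and the bound on the diameter follows. Each cell lies within $O(1)$ of $x_i$ and the energies of the cells agree up to $O(\eta)$, so also $|\bar x-q|\ls1$. Since $\int\nu_i\,dt\ls\La^{1/2}$, the bound $|x_i-\bar x|\ls\La^{1/2}$ persists on $[T_1,T_2]$. In particular $\rho\ls\La^{1/2}$.

The bivectors $(x_i-\bar x)\wedge e_i$ have total variation $O(\sum\eta_i(1+|x_i-\bar x|))=O(\eta\rho)$. Their average is $\av(x_i-\bar x)\wedge(e_i-e)=O(\eta\rho)$. Therefore $|p_i|\ls\eta(\rho+|x_i-\bar x|)$.

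By the last claim of Lemma~\ref{lem:slow}, the jets and the $Z_i$ move by much less than $\eta_0$ while $\eta\ge\eta_0$. So the estimates above hold at all times, if $\eta$ and $\eta_i$ are replaced by $\beta:=\min(\eta,\eta_0)$. Using also $|\dot e|\ls\nu$, we have
\begin{equation}\label{eq:sizes}
\|p_i\|\ls\rho\beta,\qquad|p_i|\ls\La^{1/2}\beta,\qquad1+\|\zeta_i\|\asymp\rho,\qquad|\zeta_i|\ls\La^{1/2},\qquad\|\dot\zeta_i\|\ls\rho\nu .
\end{equation}

We call a function of time \emph{negligible}, and write $A\simeq0$, if
\[
A=\dot{\mathfrak r}+O(\La^{1/2}\beta\nu)\qquad\text{with }|\mathfrak r|\ls\rho\beta .
\]
This property is preserved under multiplication by bounded functions with derivative $O(\La^{1/2}\nu/\rho)$. By Lemma~\ref{lem:slow}, it implies $\int_{T_1}^{T_2}A\,dt=O(\La^{1/2}\delta)$. So we must prove that $\dot{\bar x}\simeq0$.

\smallskip
\emph{Step 2. Reduction to elasticae with a common axis.} Apply to $w_i,v_i$ the rotation in the plane of $e_i$ and $e$ which takes $e_i$ to $e$, keeping the same names for the images. Let $\Gamma_i$ be the elastica with vertex data $(\bar x+\zeta_ie,e,w_i,v_i,f_i)$. For $|s|\le8\varpi_i$,
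\begin{equation}\label{eq:graph}
\ga(s_i+s)=\Gamma_i(s)+p_i+u_i(s),\qquad|u_i|+|u_i'|\ls\beta .
\end{equation}
Split $\dot{\bar x}=X+\alpha e$ with $X\perp e$. Then $\dot\Gamma_i=\cK(\Gamma_i)+Y_i$, where
\[
\cK(p)=X+(e\wedge\dot e)(p-\bar x)
\]
is the Killing field which moves the axis. The field $Y_i$ is a variation of $\Gamma_i$ with fixed axis, made of the translation $(\dot\zeta_i+\alpha)e$ and of variations of $w_i,v_i,f_i$. Both $\cK(\Gamma_i)$ and $Y_i$ have quadratic mean $O(\rho\nu)$.

Let $K$ be a Killing field of $\R^n$, depending on time. As $\sE$ is invariant under isometries, $\int\scal{K(\ga),V}\,ds=0$. Suppose that $K_i(s,t)$ are fields such that, uniformly in $s$,
\[
|K(\ga(s_i+s))-K_i(s)|\ls|p_i|+\beta,\qquad\|K_i\|\ls1,\qquad\av|\dot K_i|\ls\nu .
\]
Let $K_i^\perp$ be the part of $K_i$ normal to $\Gamma_i$. We claim that, for $-1\le m\le6$,
\begin{equation}\label{eq:balance}
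\av\int_{m\varpi_i}^{(m+1)\varpi_i}\scal{K_i^\perp,\cK(\Gamma_i)+Y_i}\,ds\simeq0 .
\end{equation}
Indeed, splitting $\int\scal{K(\ga),V}\,ds$ into cells shows that $\av\int_{m\varpi_i}^{(m+1)\varpi_i}\scal{K_i,V}\,ds=O(\rho\beta\nu)$. The time derivative of the left side of~\eqref{eq:graph} is $V+O(\nu_i)\tau$, and its part normal to $\Gamma_i$ is $V+O(\beta\nu_i)$. It remains to discard $\av\int\scal{K_i^\perp,\dot p_i+\dot u_i}\,ds$. By~\eqref{eq:sizes}, this is the derivative of $\av\int\scal{K_i^\perp,p_i+u_i}\,ds=O(\rho\beta)$, up to an error $O(\La^{1/2}\beta\nu)$.

\smallskip
\emph{Step 3. The motion of the axis.} We trivialize $e^\perp$ by means of the rotations generated by $e\wedge\dot e$. For $A_1,A_2\in e^\perp$, constant in this trivialization and of norm at most one, take
\[
K(p)=A_1+\rho^{-1}(e\wedge A_2)(p-\bar x),\qquad K_i=K(\Gamma_i).
\]
We have $\Gamma_i(s+m\varpi_i)=\Gamma_{i+m}(s)+O(\beta)$ in $C^1$. So, up to $O(\rho\beta\nu)$, the term with $\cK$ in~\eqref{eq:balance} does not depend on $m$. It equals $\scal{(A_1,A_2),\mathbf G(X,\rho\dot e)}$, where $\mathbf G$ is the operator on $e^\perp\times e^\perp$ associated with the quadratic form $\av\int_0^{\varpi_i}|K_i^\perp|^2ds$.

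To eliminate $Y_i$, assume first that $v_i\ne0$. Up to a tangent field, $Y_i(s+m\varpi_i)$ is the variation of $S^m\Gamma_i(s)$. As functions of $m$, its component along $e$ and its scalar product with $\Gamma_i'(s+m\varpi_i)$ are affine. Its component orthogonal to $e$ is a combination of $\cos m\vt_i$ and $\sin m\vt_i$ with affine coefficients. For $K_i(s+m\varpi_i)$, the component orthogonal to $e$ is affine, and the one along $e$ is a combination of $\cos m\vt_i$ and $\sin m\vt_i$. Hence
\[
b_{i,m}:=\int_{m\varpi_i}^{(m+1)\varpi_i}\scal{K_i^\perp,Y_i}\,ds
\]
is a combination of $\cos m\vt_i$ and $\sin m\vt_i$ whose coefficients are polynomials of degree at most two in $m$. It follows that
\[
\sum_{m=0}^6\pi_m(\cos\vt_i)\,b_{i,m}=0,\qquad\text{where}\quad\sum_{m=0}^6\pi_m(c)\,T^m=(T^2-2cT+1)^3 .
\]
By continuity this also holds when $v_i=0$. Replacing $\cos\vt_i$ by $c=\av\cos\vt_i$ causes an average error $O(\rho\beta\nu)$. We multiply~\eqref{eq:balance} by $\pi_m(c)$ and sum over $m$. Since $\sum\pi_m(c)=(2-2c)^3\gtrsim1$ by Lemma~\ref{lem:Z}, we obtain
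\[
\mathbf G(X,\rho\dot e)\simeq0 .
\]

A Killing field tangent to an arc of $\Gamma_i$ has constant length on it. It must then vanish on the arc, because $\Gamma_i$ has nonconstant curvature. The field $K$ vanishes on an arc of $\Gamma_i$ only if $A_1=A_2=0$, since $a_1$ is nonconstant. By compactness and~\eqref{eq:sizes},
\[
\av\int_0^{\varpi_i}|K_i^\perp|^2ds\gtrsim\av|A_1+\zeta_iA_2/\rho|^2+|A_2|^2/\rho^2\gtrsim|A_1|^2+|A_2|^2 .
\]
Again by~\eqref{eq:sizes}, $\mathbf G$ is bounded and $|\dot{\mathbf G}|\ls\La^{1/2}\nu/\rho$. So we may multiply by $\mathbf G^{-1}$, and we get
\begin{equation}\label{eq:axis}
X\simeq0,\qquad\rho\dot e\simeq0 .
\end{equation}

\smallskip
\emph{Step 4. The motion along the axis.} Consider an elastica $\Gamma$ with vertex data $(x,e,w,v,f)$ and $v\neq0$. Let $\mathcal R=|v|^{-1}(w\wedge v)(\Gamma-x)$ be the field of the rotations about the axis. For the scalar product of the normal parts in $L^2(-\varpi,\varpi)$, we have
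\[
(e,\mathcal R)=-|v|\int_{-\varpi}^\varpi z\,(a_2a_3'-a_2'a_3)\,ds .
\]
The product $(\mathcal R,\mathcal R)$ is a smooth positive function of $(f,|v|^2)$, also at $v=0$. Hence
\[
\mathfrak c=\frac{(e,\mathcal R)}{|v|\,(\mathcal R,\mathcal R)}
\]
is smooth in $(f,|v|^2)$, and the field $K_\Gamma=e-\mathfrak c\,(w\wedge v)(\Gamma-x)$ satisfies $(K_\Gamma,\mathcal R)=0$. Moreover, $\mathfrak a:=(K_\Gamma,e)=(K_\Gamma,K_\Gamma)$ is positive by the above remark on tangent Killing fields.

The variations of $w$ and $v$ orthogonal to the span of $e,w,v$ are orthogonal to $K_\Gamma$. So are the variations of $f$ and $|v|$. Indeed, they are even under the symmetry $(s,e,v)\mapsto(-s,-e,-v)$ of $\Gamma$, whereas $K_\Gamma$ is odd. Consequently
\[
(K_{\Gamma_i},Y_i)=\mathfrak a_i(\dot\zeta_i+\alpha),
\]
and by continuity this also holds when $v_i=0$.

We apply~\eqref{eq:balance} for $m=-1,0$, with $K(p)=e-\av(\mathfrak c_i\,w_i\wedge v_i)(p-\bar x)$ and $K_i=K_{\Gamma_i}$. The term with $\cK$ is negligible by~\eqref{eq:axis}, so $\av\bigl(\mathfrak a_i(\dot\zeta_i+\alpha)\bigr)\simeq0$. The numbers $\mathfrak a_i$ agree up to $O(\beta)$, and $\av\dot\zeta_i=0$. Thus $(\av\mathfrak a_i)\,\alpha\simeq0$, whence $\alpha\simeq0$. Together with~\eqref{eq:axis}, this gives $\dot{\bar x}\simeq0$.
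\end{proof}

\section{Confinement of the elastic flow in the Euclidean space}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By subdividing $[t_1,t_2]$, we may assume that the energy decreases by at most one on it. We must then bound the left side of~\eqref{eq:local} by $C\La^{1/2}$.

Cut $[t_1,t_2]$ into consecutive blocks $I_1,I_2,\dots$ with $\int_{I_i}\ep\,dt=c_3\La^{1/2}$, followed by a remainder on which this integral is smaller. Let $\delta_i$ be the loss of energy on $I_i$. By Lemma~\ref{lem:speed}, $\int\Psi\,d\mu_t$ and $q(t)$ move by $O(1)$ on each block and on the remainder. Let $t^i\in I_i$ minimize $\ep$ on $I_i$, so that $\eta(t^i)\le\delta_i/c_3$.

Call an index $i$ \emph{good} if the blocks $I_{i-3},\dots,I_{i+1}$ exist, if
\[
\hat\delta_i:=\delta_{i-3}+\dots+\delta_{i+1}\le c_2\La^{-1/2},
\]
and if $|\bar F|\ge f_0$ on $[t^i,t^{i+1}]$. Under the first two conditions, the Cauchy--Schwarz inequality shows that $I_{i-2}$ has length at least $c_3^2\La/\hat\delta_i\ge2$. So $t^{i-3},t^i,t^{i+1}$ is a slow triple with loss $\hat\delta_i$.

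Only $O(\La^{1/2})$ indices are not good. For the first two conditions this follows from $\sum\delta_i\le1$. If only the third one fails, Lemma~\ref{lem:slow} gives $|\bar F|\le2f_0$ on the whole block $I_{i-1}$. By Corollary~\ref{cor:length}, there are $O(\La^{1/2})$ such blocks.

Along each maximal run of good indices, we add the estimates for $\bar x$ in Proposition~\ref{prop:large}, and we compare $\bar x$ with $q$ only at the two ends. Hence $q$ is displaced by $O(1+\La^{1/2}\sum\hat\delta_i)$ over the run. There are $O(\La^{1/2})$ runs and $\sum_i\hat\delta_i\le5$, so $q$ oscillates by $O(\La^{1/2})$ on $[t_1,t_2]$.

If there is no good index, there are $O(\La^{1/2})$ blocks and we are done. Otherwise, let $a$ be the beginning of the first run and $b$ the end of the last one. Outside $[a,b]$ there are $O(\La^{1/2})$ blocks. At the times $a$ and $b$ the curve has diameter $O(\La^{1/2})$, so that $\int\Psi\,d\mu_t=\Psi(q)+O(\La^{1/2})$. This proves~\eqref{eq:local}.

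For the optimality, let $m$ be a large integer and consider the curves
\[
\theta\mapsto(r_1e^{\mathrm im\theta},r_2e^{\mathrm i\theta})\in\mathbb C^2=\R^4,\qquad r_1,r_2\in\R .
\]
By symmetry and uniqueness, the flow preserves this family. With $\ell^2=m^2r_1^2+r_2^2$, the energy is
\[
E=2\pi\Bigl(\ell+\frac{m^2}{2\ell}-\frac{(m^2-1)r_2^2}{2\ell^3}\Bigr).
\]
Start from $\ell=m/\sqrt2$ and $r_2=1$, where $E<E_m:=2\sqrt2\pi m$. In the region $\{\ell\ge m/2,\ |r_2|\le\sqrt m\}$ we have $E\ge E_m-8\pi$. Critical points in this region have $r_2=0$, hence energy at least $E_m$. On its side $\ell=m/2$ we have $E>E_m$, and along the flow $\ell\le E/2\pi\le\sqrt2m$. So the flow reaches $|r_2|=\sqrt m$, with a loss of energy of at most $8\pi$. Meanwhile, for $\Psi(p)=(1+|p|^2)^{1/2}$, the integral $\int\Psi\,d\mu_t$ grows from at most $2$ to at least $\sqrt m\asymp E^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
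Applying~\eqref{eq:local} to linear functions, we get $|q(t)-q(0)|\ls\sE(\ga_0)^{3/2}$ for every $t\geq0$. The curve $\ga_t$ has length at most $\sE(\ga_0)$, so it lies within this distance of $q(t)$. Since $\sE(\ga_0)\ge2\sqrt2\pi$, the bound for $\ga_t$ follows. It passes to the limit given by Theorem~\ref{thm:MP}.
\end{proof}

\begin{remark}[Is the exponent $3/2$ optimal?]\label{rem:open}
We do not know. It arises by adding about $\sE(\ga_0)$ motions of size $\sE(\ga_0)^{1/2}$, one for each unit of energy. The example above shows that a single motion of this size does occur. It also shows that Corollary~\ref{cor:length} is sharp, since there $\bar F=0$ by symmetry and $\int\ep\,dt\gtrsim m$. However, its barycenter is at rest, so it does not decide whether such motions can add up to a displacement of order $\sE(\ga_0)^{3/2}$.
\end{remark}

\end{document}
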